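# Invariant measures and mean ergodicity of Feller semigroups without eventual continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lower-bound criteria of Gong, Liu, Liu and Liu for Feller semigroups on Polish spaces, and their later refinements, assume Cesàro eventual continuity at one point at least. This means that a certain defect θ(z) ∈ [0,1] vanishes. We show that θ(z) < 1 already gives an invariant measure and that θ(z) < 1/2 gives uniqueness. Both thresholds are sharp. The characterization of weak-* mean ergodicity becomes the endpoint of an exact quantitative equivalence. For irreducible semigroups satisfying a Lyapunov-type condition we prove a zero–one law: either the semigroup is weak-* mean ergodic, or generic pairs of starting points have asymptotically singular averages along subsequences.

## 1. Introduction

### 1.1 Setting

Let (X,ρ) be a complete separable metric space. Replacing ρ by min(ρ,1), we assume ρ ≤ 1. Let $\mathcal L$ be the set of Lipschitz functions X → [0,1], and put $K^\delta=\{x:\rho(x,K)<\delta\}$. We treat two settings together.

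* **Discrete time.** P is a Feller kernel and $Q_n=\frac1n\sum_{k<n}P^k$.
* **Continuous time.** $(P_t)$ is a jointly measurable Markov–Feller semigroup and $Q_t=\frac1t\int_0^tP_s\,ds$. Here P denotes the resolvent $\int_0^\infty e^{-s}P_s\,ds$.

The semigroup is *weak-\* mean ergodic* if there is an invariant probability μ such that $Q_t(x,\cdot)\to\mu$ weakly for every x. By dominated convergence, μ is then unique and attracts the averages of every initial law.

For $f\in\mathcal L$ put $\Delta_f(x,y)=\limsup_{t\to\infty}|Q_tf(x)-Q_tf(y)|$. Define the *defects*
$$\theta(z)=\sup_{f\in\mathcal L}\inf_{\varepsilon>0}\sup_{x\in B(z,\varepsilon)}\Delta_f(x,z),\qquad \omega(z)=\sup_{f\in\mathcal L}\inf_{\varepsilon>0}\sup_{x,y\in B(z,\varepsilon)}\Delta_f(x,y).$$
Always θ ≤ ω ≤ min(1,2θ). *Cesàro eventual continuity at z* means θ(z) = 0, or equivalently ω(z) = 0.

The *escaping mass* of x is
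$$e(x)=\sup_{\delta>0}\ \inf_{K\text{ compact}}\ \limsup_{t\to\infty}Q_t(x,X\setminus K^\delta).$$
Since X is complete, e(x) = 0 if and only if $\{Q_t(x,\cdot)\}_{t\ge1}$ is tight.

The lower bound conditions of [1] at a point z require, for every ε > 0:

* **(C1)** $\limsup_tQ_t(z,B(z,\varepsilon))>0$;
* **(C2)** $\limsup_tQ_t(x,B(z,\varepsilon))>0$ for every x;
* **(C3)** $\inf_x\limsup_tQ_t(x,B(z,\varepsilon))>0$.

Let Z be the support of $\lambda=\sum_{n\ge0}2^{-n-1}P^n(z,\cdot)$. It is invariant, that is, P(y,Z) = 1 for y ∈ Z. Indeed λP ≤ 2λ, so the continuous function Pρ(·,Z) vanishes on Z.

### 1.2 Best previous results

The lower bound technique was developed for equicontinuous semigroups in [5–8]. Eventual continuity was introduced in [9] and [2].

Gong and Liu [2, Theorems 1.6 and 1.8] proved in discrete time that θ(z) = 0 implies e(z) = 0 under either of two hypotheses. One is (C1). The other, $(\mathcal L_{loc})$, asks that every nonempty open subset V of some neighbourhood of z satisfy $\limsup_nQ_n(x,V)>0$ for some x.

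Gong, Liu, Liu and Liu [1] assume θ ≡ 0 on X and prove three main theorems.

* **Theorem 1.1 of [1].** On the support of an invariant measure, e = 0. If μ is ergodic, the averages converge to μ on supp μ. Under stochastic continuity, the Cesàro e-property holds in the interior of supp μ.
* **Theorem 1.2 of [1].** (C1) gives an invariant measure, and (C2) gives a unique one.
* **Theorem 1.3 of [1].** Weak-* mean ergodicity is equivalent to θ ≡ 0 together with (C3).

Liu and Wan [3] sharpened the last result: it suffices that θ(z) = 0 at the point z in (C3). Related one-point criteria are due to Li and Liu [4]. These two papers also treat stronger topologies, which we do not consider. All these results require the defect to vanish.

### 1.3 New results

Call a Borel set V *frequented* if $\limsup_t\sup_xQ_t(x,V)>0$. A *lower-bound set* is a nonempty closed set W all of whose nonempty relatively open subsets are frequented. We use the condition

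* **(L)** z belongs to a lower-bound set.

It follows from each of (C1), $(\mathcal L_{loc})$, and membership of z in the support of an invariant probability (Lemma 7).

**Theorem 1 (existence).** *Let W be a lower-bound set, x ∈ X and η > 0. There are finitely many $f_i\in\mathcal L$ such that*
$$\max_i\Delta_{f_i}(x,y)\ge e(x)-\eta\quad\text{for all $y$ in a residual subset of }W.$$
*Consequently, (L) implies*
$$e(z)\le\theta(z).$$
*If (L) holds and θ(z) < 1, there is an invariant probability.*

**Theorem 2 (supports and uniqueness).** *Let z ∈ X.*

*(a) If μ is ergodic and z ∈ supp μ, then $\liminf_tQ_tf(z)\ge(1-\theta(z))\mu(f)$ for all $0\le f\in C_b(X)$.*

*(b) If θ(z) < 1, then z lies in the supports of at most 1/(1−θ(z)) ergodic measures. If ω(z) < 1, it lies in at most one.*

*(c) Under (C2) and θ(z) < 1, the number of ergodic measures is between 1 and 1/(1−θ(z)). If moreover ω(z) < 1, in particular if θ(z) < 1/2, the invariant probability μ is unique. In that case $\liminf_tQ_tf(x)\ge(1-e(x))\mu(f)$ for all x and all $0\le f\in C_b(X)$.*

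*(d) If μ is ergodic, z is interior to supp μ and θ(z) = 0, then $\lim_{x\to z}\sup_{t\ge1}|Q_tf(x)-Q_tf(z)|=0$ for all $f\in\mathcal L$.*

Let $(\Phi_n)$ be the chain with kernel P and let $\tau_V=\inf\{n\ge0:\Phi_n\in V\}$. The next theorem uses a hitting condition implied by (C3):

* **(H)** $\inf_x\mathbb P_x(\tau_{B(z,\varepsilon)}<\infty)>0$ for every ε > 0.

**Theorem 3 (quantitative mean ergodicity).** *For each c ∈ (0,1] the following are equivalent.*

*(i) There is an invariant probability μ such that $\liminf_tQ_tf(x)\ge c\,\mu(f)$ for all x ∈ X and all $0\le f\in C_b(X)$.*

*(ii) Some z satisfies (C3) and ω(z) ≤ 1−c.*

*(iii) Some z satisfies (L), (H) and ω(z) ≤ 1−c.*

*In that case μ is the only invariant probability.*

For c = 1, statement (i) is weak-* mean ergodicity. So (i)⇔(ii) at c = 1 is the criterion of [1, 3]. In general, under (C3), 1−ω(z) is exactly the best constant in (i).

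Full mean ergodicity also follows from ω(z) < 1, under irreducibility and the following recurrence condition.

* **(U)** For all x ∈ X and ε, η > 0 there are a Borel set D and a time T such that $\liminf_tQ_t(x,D)\ge1-\eta$ and $\inf_{y\in D}Q_T(y,B(z,\varepsilon))>0$.

By Chebyshev's inequality, (U) follows from the usual pair of estimates: a Lyapunov bound, and uniform accessibility of balls around z from sublevel sets. The sublevel sets need not be compact.

**Theorem 4 (zero–one law).** *Suppose that z satisfies (U) and Z = X. Then exactly one of the following holds.*

*(a) The semigroup is weak-\* mean ergodic. In this case ω ≡ 0.*

*(b) For every η > 0 there is $f\in\mathcal L$ with $\Delta_f\ge1-\eta$ on a residual subset of X×X. In this case ω ≡ 1.*

*Moreover, a Feller semigroup is weak-\* mean ergodic with a fully supported invariant measure if and only if some z satisfies (U), Z = X and ω(z) < 1.*

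If Z ≠ X, the dichotomy applies to the restriction of P to Z.

Call (x,y) *couplable* if there are measurable processes ξ, ζ on one probability space with two properties:

* their laws are absolutely continuous with respect to the laws of the Markov process started at x and at y, respectively;
* with positive probability, $\frac1t\int_0^t\rho(\xi_s,\zeta_s)\,ds\to0$ (with sums in discrete time).

Such generalized couplings are a standard route to uniqueness [10], and to convergence when an invariant measure is known to exist [11]. Here they also give existence, with no uniformity in the probability of success.

**Corollary 5.** *(a) If (C1) holds and (z,y) is couplable for y in a non-meagre subset of Z, there is an invariant probability.*

*(b) If (U) holds and the couplable pairs are non-meagre in Z×Z, there is an invariant probability μ with $Q_t(x,\cdot)\to\mu$ for every x ∈ Z.*

Section 6 shows that the results are sharp. Existence can fail when θ = 1. The bound 1/(1−θ) is attained for every integer N ≥ 2. Condition (U) cannot be replaced by (C3) in Theorem 4. The last example satisfies the hypotheses of Theorem 3 and is nowhere Cesàro eventually continuous.

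**Ideas used.** Extracting invariant measures from finitely additive ones is classical [15]. Separated compact sets as an obstruction to tightness come from [5–7]. The category argument in Theorem 1 has a precursor in the nested balls of [2], and the one in Theorem 2(d) follows [14, 1]. Theorem 4 is in the spirit of dichotomies for compact dynamical systems such as [17]. The new step is to test finitely many disjointly supported functions against *extreme* invariant means. This removes the need for continuity.

## 2. Preliminaries

**Lemma 6 (reduction to discrete time).** *In continuous time let $\tilde Q_n=\frac1n\sum_{k<n}P^k$. Then P is Feller, it has the same invariant probabilities as $(P_t)$, and $\|Q_t-\tilde Q_{\lceil t\rceil}\|\to0$ in operator norm on bounded Borel functions.*

*Proof.* The Feller property follows from dominated convergence. Let $\Gamma_n$ be a sum of n independent standard exponential variables. Then
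$$\frac1n\sum_{k=1}^nP^k=\frac1n\int_0^\infty\mathbb P(\Gamma_n>s)P_s\,ds .$$
This differs from $Q_n$ by at most $\frac1n\mathbb E|\Gamma_n-n|\le n^{-1/2}$. The remaining errors are O(1/n).

If μP = μ, it follows that $\mu Q_t\to\mu$ in total variation. Since $\|Q_tP_s-Q_t\|\le2s/t$, we get $\mu P_s=\mu$. The converse is clear. ∎

Thus $\Delta_f$, e, (C1)–(C3), (L) and mean ergodicity are the same for $(P_t)$ and for P. Condition (U) passes to P because $Q_T\le(2e^T/T)\tilde Q_2$. **From now on time is discrete** unless stated otherwise.

**Lemma 7.** *The following are lower-bound sets: the support of an invariant probability; the closure of an open neighbourhood as in $(\mathcal L_{loc})$; and Z, if (C1) holds.*

*Proof.* The first case follows from $\sup_xQ_n(x,V)\ge\mu(V)$, and the second is immediate.

For the third, let O be an open set meeting Z. Then $P^j(z,O)>0$ for some j. By lower semicontinuity, $P^j(\cdot,O)\ge\gamma>0$ on some B(z,ε). Hence
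$$Q_n(z,O\cap Z)=Q_n(z,O)\ge\gamma\, Q_n(z,B(z,\varepsilon))-j/n.\qquad∎$$

An invariant probability is *ergodic* if it is extreme among invariant probabilities. We use three standard facts (see [12]):

* every invariant probability is a mixture of ergodic ones;
* distinct ergodic measures are mutually singular;
* if μ is ergodic, then μ-almost every y is *generic*, meaning that $Q_n(y,\cdot)\to\mu$ weakly.

### Invariant means

Let βX be the Stone–Čech compactification of X. From here on, $\overline A$ denotes closure in βX. We identify each $f\in C_b(X)$ with its extension to βX, and positive functionals on $C_b(X)$ with finite Radon measures m on βX. By the Feller property, (mP)(f) = m(Pf) is defined.

A *mean* is such a measure of mass one. Let $\mathcal M$ be the weak-* compact convex set of invariant means. A *limit mean of x* is a cluster point of $Q_n(x,\cdot)$ as n → ∞. It belongs to $\mathcal M$ because $\|Q_nP-Q_n\|\le2/n$.

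Three elementary facts will be used repeatedly.

**(F1)** For closed C ⊂ βX, the map m ↦ m(C) is upper semicontinuous.

**(F2)** If m is extreme in $\mathcal M$, or is an ergodic measure, then every invariant λ with 0 ≤ λ ≤ rm, r < ∞, is a multiple of m.

**(F3)** For nonempty compact K ⊂ X, the extension of ρ(·,K) to βX vanishes only on K.

To see (F3), let p ∉ K. Choose a continuous φ: βX → [0,1] with φ = 0 on K and φ(p) = 1. By compactness, φ ≤ 1/2 + ρ(·,K)/δ on X for some δ > 0. This inequality extends to βX, so ρ(p,K) ≥ δ/2.

**Lemma 8.** *X is a Borel subset of βX. If m is a limit mean of x, then m(X) ≥ 1−e(x) and the restriction $m|_X$ is invariant.*

*Proof.* Consider the open sets $G_\delta=\bigcup_{a\in X}\{p\in\beta X:\rho(p,a)<\delta\}$. We claim that $\bigcap_kG_{1/k}=X$.

Suppose $\rho(p,a_k)<1/k$ for all k. The triangle inequality extends by continuity and gives $\rho(a_k,a_l)<1/k+1/l$. By completeness $a_k\to a\in X$. Then ρ(p,a) = 0, so p = a by (F3). This proves the claim.

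For compact K, a finite δ-net of K shows that $\overline{K^\delta}\subset G_{3\delta}$. By (F1),
$$m(G_{3\delta})\ge\sup_K\liminf_nQ_n(x,K^\delta)\ge1-e(x).$$
Letting δ ↓ 0 gives m(X) ≥ 1−e(x).

Finally, $(m|_X)P$ is concentrated on X and dominated by mP = m. So it is dominated by $m|_X$. The masses agree, hence the measures are equal. ∎

**Lemma 9.** *Let μ be ergodic.*

*(a) Every $m\in\mathcal M$ can be written m = aμ + m′, where a ∈ [0,1] and m′ ≥ 0 is invariant and singular to μ.*

*(b) If a finite Radon measure m′ on βX is singular to μ and η > 0, there is $f\in\mathcal L$ with μ(f) > 1−η and m′(f) < η.*

*(c) Let c ∈ [0,1], and suppose $\liminf_nQ_nf(x)\ge\mu(f)-(1-c)$ for all $f\in\mathcal L$. Then every limit mean of x dominates cμ. Hence $\liminf_nQ_nf(x)\ge c\mu(f)$ for all $0\le f\in C_b(X)$.*

*Proof.* (a) Let $\lambda_r=m\wedge r\mu$. The measure $\lambda_rP$ is dominated by both m and rμ, hence by $\lambda_r$. The masses agree, so $\lambda_r$ is invariant. By (F2) it is a multiple of μ. As r → ∞ it increases to the absolutely continuous part of m.

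(b) Choose a compact K ⊂ X with μ(K) > 1−η and m′(K) = 0. By (F3), the functions $(1-k\rho(\cdot,K))^+$ decrease to $1_K$ on βX. Take k large.

(c) Decompose a limit mean m as in (a) and take f from (b). Then a+η ≥ m(f) ≥ c−η. Since η is arbitrary, a ≥ c. ∎

**Lemma 10.** *Let V ⊂ X be Borel.*

*(a) If V is frequented, some extreme point m of $\mathcal M$ has $m(\overline V)>0$.*

*(b) If m is extreme in $\mathcal M$ and $m(\overline V)>0$, then for every $f\in C_b(X)$,*
$$\limsup_{n\to\infty}\ \inf_{y\in V}Q_nf(y)\le m(f).$$

*Proof.* (a) Choose $n_j\to\infty$ and $x_j$ with $Q_{n_j}(x_j,V)\ge\gamma>0$. Any cluster point of $Q_{n_j}(x_j,\cdot)$ lies in $\mathcal M$ and gives $\overline V$ mass at least γ. The map $m\mapsto m(\overline V)$ is affine and upper semicontinuous, so its maximizers form a nonempty closed face of $\mathcal M$. By the Krein–Milman theorem this face contains an extreme point of $\mathcal M$.

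(b) Let $\lambda=m|_{\overline V}$. Every cluster point of $\lambda Q_n$ is invariant, is dominated by m, and has mass $m(\overline V)$. By (F2) it equals $m(\overline V)m$. Therefore
$$m(\overline V)\inf_VQ_nf\le\lambda(Q_nf)\longrightarrow m(\overline V)\,m(f).\qquad∎$$

## 3. Proof of Theorem 1

For the first assertion we may assume e(x) > 0. Fix 0 < a < e(x) and an integer N ≥ 2.

**Test functions.** There is δ > 0 such that $\limsup_nQ_n(x,X\setminus K^\delta)>a$ for every compact K. Put $K_0=\{x\}$. By inner regularity we can choose inductively $n_1<n_2<\cdots$ and compact sets
$$K_j\subset X\setminus(K_0\cup\dots\cup K_{j-1})^\delta\quad\text{with}\quad Q_{n_j}(x,K_j)>a .$$
These sets are at mutual distance at least δ.

For $i\in\mathbb Z/N\mathbb Z$, let $F_i$ be the union of the $K_j$ with j ≥ 1 and j ≡ i. Put $f_i=(1-2\rho(\cdot,F_i)/\delta)^+\in\mathcal L$. The sets $\{f_i>0\}$ are disjoint. Reading the index of f modulo N, we have
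$$\sum_{i\in\mathbb Z/N\mathbb Z}f_i\le1,\qquad Q_{n_j}f_j(x)>a\quad(j\ge1).\tag{1}$$

**Category argument.** The sets
$$O_J=\{y\in W:\ Q_{n_j}f_j(y)<2/N\text{ for some }j\ge J\}$$
are open in W. We show that they are dense.

Let V be a nonempty relatively open subset of W. Lemma 10(a) gives an extreme m with $m(\overline V)>0$. By (1), $m(f_i)\le1/N$ for some i. By Lemma 10(b), $\inf_VQ_nf_i<2/N$ for all large n. Taking $n=n_j$ with j ≡ i large shows that V meets $O_J$.

So $\bigcap_JO_J$ is residual in W. For y in this set, $Q_{n_j}f_j(y)<2/N$ for infinitely many j, and infinitely many of these j lie in one residue class. By (1),
$$\max_i\Delta_{f_i}(x,y)\ge a-2/N.$$
Taking a close to e(x) and N large proves the first assertion.

**Consequences.** Let x = z ∈ W. By Baire's theorem there are points $y_k\to z$ in the residual set. One index i serves infinitely many k, so θ(z) ≥ e(z)−η. Hence e(z) ≤ θ(z).

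If θ(z) < 1, then e(z) < 1. Lemma 8 gives a nonzero finite invariant measure on X, which we normalize. ∎

## 4. Proofs of Theorems 2 and 3

### Proof of Theorem 2

**(a)** Every ball around z contains a point y generic for μ. For such y,
$$\Delta_f(y,z)=\limsup_n|Q_nf(z)-\mu(f)|.$$
The right side is therefore at most θ(z) for every $f\in\mathcal L$. By Lemma 9(c), every limit mean of z dominates (1−θ(z))μ, and (a) follows.

**(b)** Let $\mu_1,\dots,\mu_N$ be distinct ergodic measures whose supports contain z. A limit mean m of z dominates each $(1-\theta(z))\mu_i$. These measures are mutually singular, so m dominates their sum. Thus N(1−θ(z)) ≤ 1.

If N ≥ 2, generic points of $\mu_1$ and $\mu_2$ near z give $|\mu_1(f)-\mu_2(f)|\le\omega(z)$ for all $f\in\mathcal L$. Lemma 9(b) then forces ω(z) = 1.

**(c)** Existence follows from Lemma 7 and Theorem 1. By (C2), every invariant probability μ satisfies
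$$\mu(B(z,\varepsilon))=\int\sum_{n\ge0}2^{-n-1}P^n(x,B(z,\varepsilon))\,\mu(dx)>0.\tag{2}$$
So (b) counts all the ergodic measures. When μ is unique, Lemma 8 shows that every limit mean of x dominates (1−e(x))μ.

**(d)** By (a), $Q_n(z,\cdot)\to\mu$. Fix $f\in\mathcal L$ and η > 0. On some open neighbourhood of z contained in supp μ we have $\limsup_n|Q_nf-\mu(f)|<\eta$. By Baire's theorem there are a nonempty open V ⊂ supp μ and $n_0$ such that
$$|Q_nf-\mu(f)|\le\eta\ \text{ on }V\quad\text{for all }n\ge n_0 .$$

We claim that $\mathbb P_z(\tau_V<\infty)=1$. Put $\sigma_k=\mathbb P_z(\Phi_k\in\cdot\,,\ \tau_V>k)$ and $\lambda_n=\frac1n\sum_{k<n}\sigma_k$. The measure $\sigma_kP-\sigma_{k+1}$ is positive with mass $\mathbb P_z(\tau_V=k+1)$, so $\|\lambda_nP-\lambda_n\|\le3/n$. Also $\lambda_n\le Q_n(z,\cdot)$.

A cluster point λ of $(\lambda_n)$ is thus invariant and dominated by μ. By (F2), $\lambda=\mathbb P_z(\tau_V=\infty)\,\mu$. Take $0\le g\in C_b(X)$ with {g > 0} = V. Then λ(g) = 0 < μ(g), which proves the claim.

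Choose M with $\mathbb P_z(\tau_V\le M)>1-\eta$. The functions $h_M(x)=\mathbb P_x(\tau_V\le M)$ are lower semicontinuous, since $h_0=1_V$ and $h_{M+1}=\max(1_V,Ph_M)$. So $h_M>1-\eta$ on a neighbourhood of z. For x in this neighbourhood, the strong Markov property gives
$$|Q_nf(x)-\mu(f)|\le2\eta+M/n\qquad(n\ge n_0).$$
This handles large times. The Feller property handles bounded times. In continuous time, for 1 ≤ t ≤ T, use the bound $\int_0^T|P_sf(x)-P_sf(z)|\,ds$, which tends to 0 as x → z. ∎

### Proof of Theorem 3

**(i)⇒(ii).** Apply (i) to $f\in\mathcal L$ and to 1−f. For every x, all limit points of $Q_nf(x)$ lie in the interval [cμ(f), cμ(f)+1−c]. Hence ω ≤ 1−c everywhere. Condition (C3) holds at every z ∈ supp μ.

**(ii)⇒(iii).** Use Lemma 7 and the inequality $Q_n(x,V)\le\mathbb P_x(\tau_V<\infty)$.

**(iii)⇒(i).** Fix $f\in\mathcal L$ and y ∈ X, and let $u=\Delta_f(\cdot,y)$. Since $\|PQ_nf-Q_nf\|_\infty\to0$, the reverse Fatou lemma gives u ≤ Pu.

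Put B = B(z,ε), $S=\sup_Xu$, $b=\sup_Bu$ and $\alpha=\inf_x\mathbb P_x(\tau_B<\infty)>0$. Optional stopping gives
$$u(x)\le\mathbb E_xu(\Phi_{\tau_B\wedge n})\le S-(S-b)\,\mathbb P_x(\tau_B\le n).$$
Let n → ∞ and take the supremum over x. Then S ≤ S−α(S−b), so S = b.

Applying this in each variable gives $\sup_{X\times X}\Delta_f=\sup_{B\times B}\Delta_f$. Letting ε ↓ 0 yields
$$\Delta_f(x,y)\le\omega(z)\le1-c\qquad(x,y\in X,\ f\in\mathcal L).\tag{3}$$

Since θ(z) ≤ ω(z) < 1, Theorem 1 provides an invariant probability, and hence an ergodic one μ. Take y generic for μ in (3). Lemma 9(c) gives (i).

**Uniqueness.** Let μ′ be ergodic. Applying (i) at a generic point of μ′ gives μ′ ≥ cμ, so μ = μ′ by (F2). Thus μ is the only ergodic measure, and hence the only invariant probability. ∎

## 5. The zero–one law and couplings

We use the Bishop–de Leeuw theorem [13, §4]. It states that every point of a compact convex subset of a locally convex space is the barycentre of a probability measure that vanishes on each Baire subset containing no extreme point.

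### Proof of Theorem 4

Call $m\in\mathcal M$ *visible* if $m\le Cm_0$ for some constant C and some limit mean $m_0$ of some point x.

**Step 1. If m is visible and $0\le g\in C_b(X)$ is not identically zero, then m(g) > 0.**

Since Z = X, we have $P^jg(z)>0$ for some j. So $P^jg\ge\gamma1_{B(z,\varepsilon)}$ for some γ, ε > 0. Take D and T from (U) for this x and ε, with η = 1/(2C).

By (F1), $m_0(\overline D)\ge1-\eta$, and hence $m(\overline D)\ge1/2$. The continuous function $Q_TP^jg$ is bounded below by a positive constant on D, hence on $\overline D$. Thus $m(g)=m(Q_TP^jg)>0$.

**Step 2. If m is visible, $f\in C_b(X)$, m(f) < b, and V is nonempty and open, then $\inf_VQ_nf<b$ for all large n.**

Take $0\le g\in C_b(X)$ with {g > 0} = V. Let π be a Bishop–de Leeuw measure on $\mathcal M$ with barycentre m.

The set $\{\ell\in\mathcal M:\ell(g)=0\}$ is π-null. Otherwise the barycentre of π conditioned on this set would be a visible mean annihilating g, contrary to Step 1.

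So the Baire set $\{\ell:\ell(g)>0,\ \ell(f)<b\}$ has positive π-measure, and therefore contains an extreme point ℓ. Since g vanishes off $\overline V$, we have $\ell(\overline V)>0$. Apply Lemma 10(b).

**Step 3. If (a) fails, then for each η ∈ (0,1) there are $f\in\mathcal L$ and visible means $m^\pm$ with $m^-(f)<\eta$ and $m^+(f)>1-\eta$.**

Suppose first that there is no invariant probability. Then e(z) = 1 by Lemma 8. Use the construction (1) with x = z, N = 2 and a > 1−η. Take $f=f_0$. Let $m^+$ and $m^-$ be cluster points of $Q_{n_j}(z,\cdot)$ along even and odd j, respectively. Then $m^+(f)\ge a$ and $m^-(f)\le1-a$.

Otherwise there is an ergodic measure μ. It is visible because it has a generic point. Since (a) fails, some point has a limit mean m ≠ μ. Write m = aμ + m′ as in Lemma 9(a), so that a < 1. Take $m^+=\mu$ and $m^-=m'/(1-a)$, and obtain f from Lemma 9(b).

**Step 4. The dichotomy.**

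Suppose (a) fails. Apply Step 2 to $(m^-,f)$ and to $(m^+,1-f)$. For all nonempty open sets $V^+,V^-$ and all large n, there are $x\in V^+$ and $y\in V^-$ with $Q_nf(x)-Q_nf(y)>1-2\eta$. So for every J the set
$$\bigcup_{n\ge J}\{(x,y):Q_nf(x)-Q_nf(y)>1-2\eta\}$$
is open and dense in X×X. On the intersection of these sets, $\Delta_f\ge1-2\eta$. This proves (b), and ω ≡ 1 because residual sets are dense.

In case (a) every $\Delta_f$ vanishes. So the two cases exclude each other.

**Step 5. The equivalence.**

Suppose (U) holds, Z = X and ω(z) < 1. Then (a) holds, and the invariant measure has full support by Step 1.

Conversely, in either time setting, suppose $Q_t(x,\cdot)\to\mu$ for all x and supp μ = X. Then every z has Z = X and ω(z) = 0. For B = B(z,ε), consider the open sets
$$D_T=\{y:Q_T(y,B)>\mu(B)/2\}.$$
Each y belongs to $D_T$ for all large T, so $\mu(D_T)\to1$. Also $\liminf_tQ_t(x,D_T)\ge\mu(D_T)$ for every x. This gives (U). ∎

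### Proof of Corollary 5

We first show, in either time setting, that a couplable pair satisfies $\sup_{f\in\mathcal L}\Delta_f(x,y)<1$.

Let φ and ψ be the densities of the laws of ξ and ζ. Let E be the event that φ(ξ) ≤ M, ψ(ζ) ≤ M, and the averaged distance tends to 0. For large M we have $\alpha:=\mathbb P(E)/M>0$. For Borel h ≥ 0,
$$\mathbb E[1_Eh(\xi_s)]\le MP_sh(x),\qquad\mathbb E[1_Eh(\zeta_s)]\le MP_sh(y).$$
Hence, for $f\in\mathcal L$,
$$1-Q_tf(x)+Q_tf(y)\ge\frac1M\,\mathbb E\Big[1_E\,\frac1t\int_0^t\big(1-f(\xi_s)+f(\zeta_s)\big)\,ds\Big]\longrightarrow\alpha .$$
Using this also for 1−f gives $\Delta_f(x,y)\le1-\alpha$.

**(a)** If there is no invariant probability, then e(z) = 1 by Lemma 8. Apply Theorem 1 with W = Z and η = 1/k for all k. It gives $\sup_f\Delta_f(z,y)=1$ on a residual subset of Z, contrary to the hypothesis.

**(b)** Apply Theorem 4 to P restricted to Z. Lipschitz functions Z → [0,1] extend to members of $\mathcal L$. So alternative (b) would give $\sup_f\Delta_f=1$ on a residual subset of Z×Z, contrary to the hypothesis. ∎

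## 6. Sharpness

The examples are in discrete time.

### Example 1. Existence fails at θ = 1

Let
$$X=\{x\in\{0,1\}^{\mathbb N}:\limsup_n\,(x_1+\dots+x_n)/n=1\}.$$
This is a $G_\delta$ set, so it carries a complete compatible metric. Let P prepend a fair random bit. This kernel is Feller.

For a cylinder [w] and n ≥ |w| we have $P^n(x,[w])=2^{-|w|}$ for all x. So (C3), (U) and Z = X hold at every point. An invariant probability would have to be the fair Bernoulli measure, which gives X measure zero. Hence there is none, and θ ≡ 1 by Theorem 1.

### Example 2. Exactly N ergodic measures with θ(z) = 1−1/N

This is a variant of the classical constructions of minimal systems that are not uniquely ergodic [16]. Fix N ≥ 2. On the alphabet {1,…,N} define words by $A_0^i=i$, $S_0=1$ and
$$C_j=A_j^1\cdots A_j^N,\qquad A_{j+1}^i=S_j(A_j^i)^{a_j},\qquad S_{j+1}=S_jC_j^{\,b_j}.$$
At each stage, first choose $a_j\ge2$ with $|S_j|\le8^{-j-1}|A^i_{j+1}|$. Then choose $b_j\ge1$ with $|S_j|+|C_{j+1}|\le2^{-j}|S_{j+1}|$. Let $z=\lim S_j$, let X be its orbit closure, and let P be the deterministic shift.

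For every j, the sequence z is a concatenation of the level-j blocks $S_j,A_j^1,\dots,A_j^N$. Every level-(j+1) block contains $S_j$, so every word of z recurs with bounded gaps. Hence (C3) holds.

The frequencies of a word w in $A_j^i$ and in $A_{j+1}^i$ differ by $O(8^{-j}+|w|2^{-j})$. They therefore converge and define an invariant probability $\mu_i$ on X, with $\mu_i([i])\ge6/7$.

The frequencies in $C_j$, and hence in $S_j$, converge to those of $\bar\mu=\frac1N\sum_i\mu_i$. A prefix of z with length between $|S_j|$ and $|S_{j+1}|$ consists of a word $S_jC_j^{\,r}$ followed by fewer than $|C_j|=o(|S_j|)$ letters. So $Q_n(z,\cdot)\to\bar\mu$.

Up to two end pieces, every word of z is a concatenation of level-j blocks. Letting j → ∞, we see that all limit measures of all points of X lie in the convex hull of the $\mu_i$. This hull is therefore the set of all invariant probabilities. Each $\mu_i$ is extreme in it, because $\mu_l([i])\le1/7$ for l ≠ i. So there are exactly N ergodic measures.

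Finally, $|\mu_i(f)-\bar\mu(f)|\le1-1/N$ for $f\in\mathcal L$. So θ(z) ≤ 1−1/N, with equality by Theorem 2. In particular, uniqueness can fail at θ(z) = 1/2.

### Example 3. Small positive defect at every point

Fix 0 < p < 1/10. Let Y be the 2-adic integers and put $W_j=\{y\in Y:\ y\bmod4^j\in[0,2^j)\}$ for j ≥ 1. Consider the following chain on states (y,r) ∈ Y×{0,1,2,…}.

* The coordinate y always moves to y+1.
* If r ≥ 1, then r moves to r−1.
* If r = 0, then r jumps to $2^j$ with probability $p2^{-j}1_{W_j}(y)$, for each j ≥ 1, and otherwise stays at 0. We call this jump the launch of a j-excursion.

The sets $W_j$ are clopen and the series of jump probabilities converges uniformly. So the chain is Feller.

**Little mass escapes.** The expected time before n spent in newly launched j-excursions is at most
$$p2^{-j}\cdot\#\{0\le i<n:y+i\in W_j\}\cdot\min(2^j,n).$$
This is at most $p(n2^{-j}+2^j)$ if $2^j\le n$, and at most $pn^22^{-j}$ otherwise. The sum over j is at most 5pn. Therefore
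$$Q_n((y,r),Y\times\{0\})\ge1-5p-r/n.\tag{4}$$
So e ≤ 5p everywhere.

**There is a unique invariant probability.** Existence follows from Lemma 8. Run two independent copies from (y,r) and (y,r′). By (4) they meet in Y×{0} with probability at least 1−10p. This bound is uniform in y, r and r′, so they meet almost surely, and we may merge them from then on.

Every invariant probability has Haar measure as its y-marginal. Two invariant probabilities can thus be coupled with the same y, and so they coincide. Call the invariant probability μ. By Lemma 8, Theorem 3(i) holds with c = 1−5p.

**Some mass escapes.** Start from z = (0,0). By (4), the expected number of j-excursions launched before time $2^j$ is at least p(1−5p). If $2^j>R$, each of them spends $2^j-R$ steps in {r > R} before time $2^{j+1}$. Letting j → ∞ gives
$$e(z)\ge p(1-5p)/2>0.$$

**Conclusion.** From any state, with positive probability, no excursion is launched for any prescribed length of time. So every neighbourhood of z is accessible from every state, and z ∈ supp μ as in (2).

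Restrict the chain to the closed invariant set X = supp μ. By Theorem 3(i), every point satisfies (C3) and Z = X. The chain is not weak-* mean ergodic, because e(z) > 0. By Theorem 3 and its proof,
$$0<\omega(x)\le5p\qquad\text{for every }x\in X.$$
This chain is nowhere Cesàro eventually continuous, so the eventual-continuity criteria of [1–4] do not apply, while Theorems 1, 2(c) and 3 do. It also shows that (U) cannot be replaced by (C3) in Theorem 4, however small the defect.
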